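\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\sM}{\mathsf M}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{hyp}[theo]{Hypothesis}
\newtheorem{exa}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ballisticity of self-interacting walks on $\Z$]{Multiplicative ergodicity for self-interacting walks on $\Z$, with application to polymers with repulsion and attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

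\begin{abstract}
We study the end-to-end distance of a simple random walk on $\Z$ weighted by an energy which depends on its local times and may combine repulsion with attraction. For every coercive interaction of finite range we obtain a law of large numbers with positive speed, a central limit theorem and a local limit theorem. This settles the case left open by van der Hofstad and Klenke: their polymer is ballistic as soon as the repulsion $\beta$ exceeds the attraction $\gamma$, and not only when $\beta-\gamma>\frac12\log 2$. We also find how its speed vanishes at the collapse line. For superstable pair potentials of infinite range, summability gives ballisticity and a first moment gives the law of large numbers. Our approach is based on the Laplace kernels of the branching process of edge crossings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Random walks weighted by an energy are used in physics and chemistry to describe long molecules in a solvent (see for instance \cite{dH} and \cite{HK}). Such a molecule is subject to two opposite effects. Monomers cannot share the same place, and this stretches the chain. In a poor solvent, nearby monomers attract each other, and this folds it. In dimension one, the basic question is whether the chain is ballistic, that is, whether the distance between its two ends is proportional to its length, whenever repulsion prevents it from collapsing.

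Our model is the following, with $\N=\{0,1,\dots\}$.
\begin{itemize}
\item A chain is a path $\omega=(S_0,\dots,S_n)$ in $\Z$ with $S_0=0$ and steps $\pm1$. The set of these paths is $\Omega_n$.
\item The local times of $\omega$ are $\ell_n(x):=\#\{0\le k\le n:S_k=x\}$. Its energy is $H(\ell_n)$, where $H$ is a translation invariant real function of finitely supported maps from $\Z$ to $\N$.
\item The law of the chain is $\Q_n(\omega):=Z_n^{-1}e^{-H(\ell_n)}$, where $Z_n:=\sum_{\omega\in\Omega_n}e^{-H(\ell_n)}$.
\end{itemize}

The purely repulsive energy $H(\ell)=\beta\sum_x\ell(x)^2$ defines the Domb--Joyce model. For every $\beta>0$, Greven and den Hollander \cite{GH} proved that $|S_n|/n$ converges in probability to a constant $\theta\in(0,1)$, and K\"onig \cite{Ko} proved that, for some $\sigma>0$,
\begin{equation}\label{clt}
\frac{|S_n|-\theta n}{\sigma\sqrt n}\ \text{ converges in law to a standard normal variable.}
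\end{equation}
The speed is expressed through the largest eigenvalue $\lambda(z)$ of an infinite matrix:
\begin{equation}\label{speed}
\lambda(z_c)=1,\qquad \theta^{-1}=z_c\,\lambda'(z_c).
\end{equation}
Liu \cite{Liu} treats a continuous time version, again with an on-site repulsion.

Van der Hofstad and Klenke \cite{HKl} added a reward for each pair of monomers on neighbouring sites. Up to an additive constant, their energy in dimension one is
\begin{equation}\label{Hbg}
\begin{aligned}
H_{\beta,\gamma}(\ell)&=\beta\sum_x\ell(x)^2-\gamma\sum_x\ell(x)\ell(x+1)\\
&=(\beta-\gamma)\sum_x\ell(x)^2+\frac\gamma2\sum_x\big(\ell(x+1)-\ell(x)\big)^2 .
\end{aligned}
\end{equation}
They showed that the chain stays in a bounded box when $\gamma>\beta$, and that it visits order $n$ sites when $\gamma<\beta$. The second property does not make the chain ballistic, since it could be folded like a hairpin. They obtained \eqref{clt} under the restriction
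\begin{equation}\label{restr}
\beta-\gamma>\tfrac12\log2 ,
\end{equation}
and the rest of the region $\gamma<\beta$ was left open. Van der Hofstad, den Hollander and K\"onig \cite{HHK} then proved an approximate law of large numbers in a limit where $\beta,\gamma\to0$ with $\gamma=o((\beta-\gamma)^{2/3})$. They pointed out that no law of large numbers was known for fixed small $\beta$ and $\gamma$. We know of no later progress on this question. The results on mixed interactions in \cite{IV,BSW,HH}, which concern other settings, require a weak attraction.

In this paper we prove \eqref{clt} for all $0<\gamma<\beta$. The form \eqref{Hbg} plays no role in the argument: the same result holds for every coercive interaction of finite range, however its attractive and repulsive parts are arranged. We also treat pair potentials of infinite range. We do not consider the critical line $\gamma=\beta$, and in infinite range we prove no central limit theorem.

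The paper is organized as follows. In Section \ref{sec2} we count the paths with given edge crossings and we state our results. Theorem \ref{thFR} deals with finite range, Theorem \ref{thLR} with infinite range and Theorem \ref{thBG} with the energy \eqref{Hbg}. The last one includes the behavior of the speed at the collapse line:
$$\theta\sim2\sqrt{\frac{\beta-\gamma}{|\log(\beta-\gamma)|}}\qquad\text{as }\beta\downarrow\gamma .$$
In Section \ref{sec3} we write the generating function of the paths ending at $b\ge0$ as
$$g_b(z)=\mu_zK_z^{b+1}\Psi_z .$$
The kernel $K_z$ describes the sites between the two ends of the chain. The factors $\mu_z$ and $\Psi_z$ describe the two overhangs, that is, the visited sites outside $[0,b]$, and they involve two other kernels $K_z^\pm$. The main step is Proposition \ref{gap}, which gives the strict inequality between spectral radii
$$r(K_z^\pm)<r(K_z).$$
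For an on-site energy, the outer kernel is a shifted copy of a symmetric inner kernel, and the two can be compared through operator norms. This symmetry is lost when neighbouring sites interact. We use instead the following fact. An overhang can be unfolded in two ways without changing its local times, and its multiplicity is, up to boundary factors, the geometric mean of the multiplicities of the two unfoldings. This is the new ingredient of the paper, and it does not depend on the energy.

Our treatment of these kernels follows the scheme of Herv\'e, Louhichi and P\`ene \cite{HLP}, who study populations whose lifetimes are driven by a Markov chain. They express the terms of a series through the iterates of a Laplace kernel $P(\kappa e^{-\gamma\xi}\,\cdot)$, use the coercivity of $\xi$ to remove the essential spectrum, and identify the Malthusian parameter as the point where the spectral radius crosses $1$. Multiplicative ergodicity, a notion which they adapt from \cite{KM}, then gives sharp asymptotics. Here the generations are the sites of $\Z$, the Markov chain is Knight's branching process of edge crossings \cite{Kn}, the observable $\xi$ is the local energy, and the Malthusian parameter is the free energy. We prove directly the spectral facts that we need. Our kernels are summable, so the Keller--Liverani theorem used in \cite{HLP} is not required. For polymers, the use of transfer matrices built on local times is due to \cite{GH}, and to \cite{HKl} in the presence of attraction.

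Theorems \ref{thFR}, \ref{thBG} and \ref{thLR} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6} respectively. Section \ref{sec7} shows that the law of large numbers can fail when the energy is allowed to be infinite.

\section{Behavior of the endpoint, multiplicative ergodicity, examples}\label{sec2}

\subsection{Paths with given edge crossings}

The time reversal $\omega\mapsto(S_{n-k}-S_n)_k$ translates the local times and changes the sign of $S_n$. Hence the law of $S_n$ is symmetric, and it is enough to study paths with $S_n\ge0$. We write $|m|:=\sum_xm(x)$ and $\|m\|^2:=\sum_xm(x)^2$.

A \emph{configuration} is a pair $(b,d)$, where $b\in\N$ and $d=(d_x)_{x\in\Z}$ is a finitely supported sequence in $\N$. We associate with it
\begin{equation}\label{mc}
m(x):=d_{x-1}+d_x+\one_{\{0\le x\le b\}},\qquad
c_x:=\begin{cases}\binom{m(x)-1}{d_{x-1}}&\text{if }x<0,\\[1mm] \binom{m(x)-1}{d_x}&\text{if }x\ge0,\end{cases}
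\end{equation}
with $\binom{-1}{0}=1$ and $\binom{k-1}{k}=0$ for $k\ge1$. The following proposition is the combinatorial form of Knight's theorem \cite{Kn}.

\begin{pro}\label{count}
There are exactly $\prod_xc_x$ paths from $0$ to $b$ which make $d_x$ steps from $x+1$ to $x$ for every $x$. They have local times $m$ and length $|m|-1$.
\end{pro}

\begin{proof}
Such a path leaves $x$ exactly $d_{x-1}$ times to the left and $d_x+\one_{\{0\le x<b\}}$ times to the right. This gives its local times. The path is determined by the order of the departures at each site, and the last departure from a site $x\ne b$ is directed towards $b$. There are $c_x$ such orders at $x$.

Conversely, choose such orders and follow them from $0$ as long as possible. Counting arrivals and departures, we see that the walk stops at $b$, that it has then used all arrivals at $b$, and that every site has as many unused arrivals as unused departures. If $x\ne b$ has an unused departure, then its last one is unused, so the neighbour of $x$ in the direction of $b$ has an unused arrival. By iteration $b$ has an unused arrival, a contradiction. So all departures are used.
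\end{proof}

For $i,j\ge1$ we have $\binom{i+j-1}{i}=\frac ji\binom{i+j-1}{j}$, and therefore
\begin{equation}\label{gm}
\binom{i+j-1}{j}=\sqrt{\frac ij}\,\sqrt{\binom{(i-1)+j}{j}\binom{i+(j-1)}{j-1}} .
\end{equation}
The left-hand side is the factor $c_x$ at a site $x>b$ with $(d_{x-1},d_x)=(i,j)$. The two binomial coefficients on the right are the factors at a site of $[0,b]$ with crossings $(i-1,j)$ and $(i,j-1)$. In all three cases the local time is $i+j$.

\subsection{Multiplicative ergodicity, interactions of finite range}

For $t\in\mathbb C$ set
$$Z_n(t):=\sum_{\omega\in\Omega_n}e^{t|S_n|-H(\ell_n)} .$$
We use the following variant of the notion of \cite{KM,HLP}.

\begin{defi}\label{defME}
The model is {\bf multiplicatively ergodic} if there are $\kappa\in(0,1)$ and two holomorphic functions $A$ and $\rho$ without zeros on a disc centered at $0$ such that, uniformly on this disc,
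$$Z_n(t)=A(t)\rho(t)^n\big(1+O(\kappa^n)\big).$$
\end{defi}

\begin{hyp}\label{hypFR}
There are $R\ge1$ and $\Phi:\N^{R+1}\to\R$ such that
$$H(\ell)=\sum_{x\in\Z}\Phi\big(\ell(x-R),\dots,\ell(x)\big),\qquad\Phi(0)=0,\qquad\lim_{|l|\to\infty}\frac{\Phi(l)}{|l|}=+\infty .$$
\end{hyp}

No sign, monotonicity, convexity or symmetry is required of $\Phi$.

\begin{theo}\label{thFR}
Under Hypothesis \ref{hypFR} the model is multiplicatively ergodic, with
$$\theta:=(\log\rho)'(0)\in(0,1)\qquad\text{and}\qquad\sigma^2:=(\log\rho)''(0)>0 .$$
Formula \eqref{speed} holds with $z_c=1/\rho(0)$, where $\lambda(z)$ is the spectral radius of the kernel \eqref{K}. Moreover:
\begin{enumerate}[(i)]
\item for every $\eta>0$, $\Q_n\big(\big||S_n|-\theta n\big|\ge\eta n\big)$ decays exponentially fast;
\item the convergence \eqref{clt} holds, with an error $O(n^{-1/2})$ in the Kolmogorov distance;
\item uniformly in $b\in\N$ with $b\equiv n \pmod 2$,
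$$\Q_n(|S_n|=b)=\frac{2}{\sigma\sqrt{2\pi n}}\exp\Big(-\frac{(b-\theta n)^2}{2\sigma^2n}\Big)+O\Big(\frac1n\Big).$$
\end{enumerate}
\end{theo}

\subsection{Pair potentials of infinite range}

\begin{hyp}\label{hypLR}
We have $H(\ell)=\sum_{x,y}V(x-y)\ell(x)\ell(y)$, where $V:\Z\to\R$ is even and $v:=\sum_x|V(x)|<\infty$. Moreover $V$ is superstable: there is $c_0>0$ such that $H(m)\ge c_0\|m\|^2$ for every finitely supported $m:\Z\to\N$.
\end{hyp}

If $V$ is supported in $[-R_0,R_0]$, then Hypothesis \ref{hypLR} implies Hypothesis \ref{hypFR}. Indeed, for $R\ge R_0$ we can take
$$\Phi(l_0,\dots,l_R):=\sum_{i,j}\frac{V(i-j)\,l_il_j}{R+1-|i-j|}\ \ge\ \frac1{R+1}\Big(c_0-\frac{vR_0}{R+1-R_0}\Big)\|l\|^2,$$
and the last constant is positive for large $R$. For general $V$ we have the following result, in which $D_n:=\max_kS_k-\min_kS_k$.

\begin{theo}\label{thLR}
Assume Hypothesis \ref{hypLR}.
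\begin{enumerate}[(i)]
\item For every $\delta>0$, $\Q_n(D_n-|S_n|\ge\delta n)$ decays exponentially fast. There is $\theta_0>0$ such that $\Q_n(|S_n|\le\theta_0n)$ decays exponentially fast.
\item If moreover $\sum_x|x|\,|V(x)|<\infty$, then there is $\theta\in(0,1]$ such that $\Q_n\big(\big||S_n|-\theta n\big|\ge\eta n\big)$ decays exponentially fast for every $\eta>0$.
\end{enumerate}
\end{theo}

The moment condition in (ii) is the classical one for the absence of phase transition in one-dimensional lattice gases \cite{Ru}.

\subsection{Examples}

\begin{exa}[Attractive tail]
Let $V(0)=\beta$ and $V(x)=-\gamma|x|^{-\alpha}$ for $x\neq0$, with $\alpha>1$, $\gamma>0$ and $\beta>2\gamma\sum_{k\ge1}k^{-\alpha}$. Then Hypothesis \ref{hypLR} holds. The chain is ballistic, and it has a deterministic speed if $\alpha>2$.
\end{exa}

\begin{exa}[Repulsion and attraction]\label{exBG}
For $0<\gamma<\beta$, the energy \eqref{Hbg} satisfies Hypothesis \ref{hypFR} with $R=1$ and
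$$\Phi(l,m)=\eps m^2+\frac\gamma2(m-l)^2,\qquad\eps:=\beta-\gamma .$$
\end{exa}

\begin{theo}\label{thBG}
For the energy \eqref{Hbg}, the conclusions of Theorem \ref{thFR} hold for all $0<\gamma<\beta$. The speed $\theta$ and the variance $\sigma^2$ are real-analytic functions of $(\beta,\gamma)$ in this region. For fixed $\gamma>0$, as $\eps=\beta-\gamma\downarrow0$,
$$\theta\sim2\sqrt{\frac{\eps}{\log(1/\eps)}},\qquad \log2-\lim_n\frac1n\log Z_n\sim\sqrt{\eps\log(1/\eps)} .$$
\end{theo}

\section{Tools for Laplace kernels}\label{sec3}

We assume Hypothesis \ref{hypFR} in this section and the next one.

\subsection{Notations}

A kernel $\sM$ on a countable set is \emph{summable} if $\sum_{s,s'}|\sM(s,s')|<\infty$. It then acts on summable row vectors and, by duality, on bounded functions. Both operators are norm limits of finite matrices, so they are compact. They have the same spectral radius $r(\sM)$.

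Let $E:=\N\times\N^R$ and $E_*:=\{(i,l)\in E:i\ge1\}$. For $l=(l_1,\dots,l_R)$, $m\in\N$ and $z>0$, set
$$l\cdot m:=(l_2,\dots,l_R,m),\qquad q_z(l,m):=z^me^{-\Phi(l_1,\dots,l_R,m)} .$$
The \emph{inner kernel} on $E$ is
\begin{equation}\label{K}
K_z\big((i,l),(j,l\cdot m)\big):=\binom{i+j}{j}q_z(l,m),\qquad m=i+j+1 .
\end{equation}
The \emph{outer kernels} on $E_*$ are, with $m=i+j$,
\begin{align*}
K^-_z\big((i,l),(j,l\cdot m)\big)&:=\binom{i+j-1}{i}q_z(l,m),\\
K^+_z\big((i,l),(j,l\cdot m)\big)&:=\binom{i+j-1}{j}q_z(l,m).
\end{align*}
All other entries are zero. Note that
\begin{equation}\label{P}
P(i,j):=\binom{i+j}{j}2^{-(i+j+1)}
\end{equation}
is the transition kernel of a critical geometric branching process with one immigrant per generation. Thus $K_z$ is the Laplace kernel of this process with weight $(2z)^m$ and observable $\Phi$.

By coercivity, $\sum_{l,m}C^me^{-\Phi(l,m)}<\infty$ for every $C>0$. Hence the three kernels are summable, and they depend continuously on $z$ in operator norm. Also, for fixed $z$, the sum of the row $(i,l)$ of $K_z$ is $O(e^{-i})$, uniformly in $l$.

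\begin{pro}\label{formula}
For $b\in\N$ and $z>0$ we have, in $[0,+\infty]$,
$$g_b(z):=\sum_{n\ge0}z^{n+1}\sum_{\omega\in\Omega_n:\,S_n=b}e^{-H(\ell_n)}=\mu_zK_z^{b+1}\Psi_z .$$
Here $\mu_z$ and $\Psi_z$ are power series in $z$ with nonnegative coefficients, $\mu_z$ charges $(0,0)$ and $\Psi_z>0$. If $r(K_z^\pm)<1$, then $\mu_z$ is summable and $\Psi_z$ is bounded.
\end{pro}

\begin{proof}
Given a configuration $(b,d)$, set $s_x:=(d_x,(m(x-R+1),\dots,m(x)))\in E$. By Proposition \ref{count}, its contribution to $g_b(z)$ is the product over $x$ of
$$c_x\,z^{m(x)}e^{-\Phi(m(x-R),\dots,m(x))} .$$
For $0\le x\le b$ this factor is $K_z(s_{x-1},s_x)$.

Consider the sites $x<0$ in a configuration with nonzero contribution. Either none of them is visited, and then $s_{-1}=(0,0)$, or there is a leftmost visited site $x_0<0$, and then $d_x\ge1$ for $x_0\le x\le-1$. Their total contribution, as a function of $s_{-1}$, is therefore
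$$\mu_z=\delta_{(0,0)}+\alpha_z\sum_{k\ge0}(K_z^-)^k,\qquad\alpha_z:=\sum_{j\ge1}q_z(0,j)\,\delta_{(j,0\cdot j)} .$$
In the same way, the total contribution of the sites $x>b$, as a function of $s_b$, is given by
$$\Psi_z(0,l)=\Psi^0(l):=\exp\Big(-\sum_{k=1}^R\Phi(l_k,\dots,l_R,0,\dots,0)\Big),\qquad \Psi_z=\sum_{k\ge0}(K_z^+)^k\zeta_z\ \text{ on }E_*,$$
where $\zeta_z(i,l):=q_z(l,i)\Psi^0(l\cdot i)$. By coercivity, $\alpha_z$ is summable and $\Psi^0$ and $\zeta_z$ are bounded.
\end{proof}

\subsection{About the spectral radius of the inner kernel}

Set $\lambda(z):=r(K_z)$ and $o:=(0,(1,\dots,1))\in E$. Let $K_z^\circ$ be the kernel obtained from $K_z$ by replacing the column $o$ with zeros.

\begin{lem}\label{super}
Let $\sM$ be a nonnegative summable kernel, let $\psi$ be a positive bounded function and let $\lambda>0$. If $\sM^k\psi<\lambda^k\psi$ at every point for some $k\ge1$, then $r(\sM)<\lambda$.
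\end{lem}

\begin{proof}
We may assume that $r:=r(\sM)>0$. By compactness there is a nonzero summable row vector $\nu$ with $\nu\sM=\zeta\nu$ and $|\zeta|=r$. Then
$r^k|\nu|(\psi)\le|\nu|(\sM^k\psi)<\lambda^k|\nu|(\psi)$.
\end{proof}

\begin{pro}\label{PF}
For every $z>0$ there is a positive function $\phi$ on $E$ with $K_z\phi=\lambda(z)\phi$ and $\sup_{i,l}e^i\phi(i,l)<\infty$. We have $r(K_z^\circ)<\lambda(z)$. The function $u\mapsto\log\lambda(e^u)$ is convex, and there is a unique $z_c>0$ with $\lambda(z_c)=1$.
\end{pro}

\begin{proof}
We have $\lambda(z)\ge K_z(o,o)>0$. The Krein--Rutman theorem \cite{KR} states that a compact positive operator with positive spectral radius, on a Banach space with a total closed cone, has an eigenvector in the cone for this radius. It gives a bounded nonzero $\phi\ge0$ with $K_z\phi=\lambda(z)\phi$. The decay of $\phi$ follows from that of the row sums.

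After $R+1$ steps with successive first coordinates $j_0,\dots,j_R$, the state reached is
$$\big(j_R,(j_0+j_1+1,\dots,j_{R-1}+j_R+1)\big),$$
whatever the initial state. So all rows of $K_z^{R+1}$ have the same support, and this support contains $o$. Since $K_z^{R+1}\phi=\lambda(z)^{R+1}\phi$ and $\phi\ne0$, the function $\phi$ is positive everywhere. Next,
$$(K_z^\circ)^{R+1}\phi(s)\le\lambda(z)^{R+1}\phi(s)-K_z^{R+1}(s,o)\phi(o)<\lambda(z)^{R+1}\phi(s),$$
and Lemma \ref{super} gives $r(K^\circ_z)<\lambda(z)$.

By H\"older's inequality $u\mapsto\log\|K_{e^u}^k\one\|_\infty$ is convex, hence so is $u\mapsto\log\lambda(e^u)$. Finally $\lambda(z)/z$ is non-decreasing because $m\ge1$ in \eqref{K}. This gives the existence and uniqueness of $z_c$.
\end{proof}

\subsection{About the outer kernels}

\begin{pro}\label{gap}
For every $z>0$ we have $r(K_z^\pm)<\lambda(z)$.
\end{pro}

\begin{proof}
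Write $K=K_z$ and $\lambda=\lambda(z)$, and let $\phi$ be as in Proposition \ref{PF}. Define on $E_*$ the positive bounded functions
$$\psi^\pm(i,l):=i^{\pm1/2}\sqrt{\phi(i-1,l)\,\phi(i,l)} .$$
Fix $(i,l)\in E_*$ and write $l_{[j]}:=l\cdot(i+j)$. Set
\begin{align*}
a_j&:=K\big((i-1,l),(j,l_{[j]})\big)\,\phi(j,l_{[j]})&&(j\ge0),\\
a'_j&:=K\big((i,l),(j-1,l_{[j]})\big)\,\phi(j-1,l_{[j]})&&(j\ge1).
\end{align*}
The eigenvalue equation at $(i-1,l)$ and at $(i,l)$ reads
$$\sum_{j\ge0}a_j=\lambda\phi(i-1,l),\qquad\sum_{j\ge1}a'_j=\lambda\phi(i,l).$$
For $j\ge1$, the entries of $K$ in $a_j$ and $a'_j$ contain the same factor $q_z(l,i+j)$ as the corresponding entries of $K_z^\pm$. Hence \eqref{gm} and the relation $\binom{i+j-1}{i}=\frac ji\binom{i+j-1}{j}$ give
$$K_z^\pm\big((i,l),(j,l_{[j]})\big)\,\psi^\pm(j,l_{[j]})=i^{\pm1/2}\sqrt{a_ja'_j} .$$
By the Cauchy--Schwarz inequality, and since $a_0>0$,
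$$K_z^\pm\psi^\pm(i,l)\le i^{\pm1/2}\sqrt{\big(\lambda\phi(i-1,l)-a_0\big)\,\lambda\phi(i,l)}<\lambda\psi^\pm(i,l).$$
We conclude with Lemma \ref{super}.
\end{proof}

\section{Proof of Theorem \ref{thFR}}\label{sec4}

\subsection{The generating function}

We decompose the iterates of $K_z$ according to the visits to $o$, as in renewal theory. Set $\cR:=\sum_{k\ge0}(wK_z^\circ)^k$ and
$$F(z,w):=w(\cR K_z)(o,o),\qquad U_1(z,w):=w(\mu_z\cR K_z)(o),\qquad U_2(z,w):=(\cR\Psi_z)(o).$$
Proposition \ref{formula} gives the identity of power series
$$\sum_{b\ge0}w^{b+1}g_b(z)=\mu_z(\cR-I)\Psi_z+\frac{U_1U_2}{1-F} .$$
The law of $S_n$ being symmetric, we obtain for $w=e^t$
\begin{equation}\label{G}
\sum_{n\ge0}z^{n+1}e^tZ_n(t)=G_0+\frac{2U_1U_2}{1-F},\qquad G_0:=2\mu_z(\cR-I)\Psi_z-wg_0(z).
\end{equation}

By Propositions \ref{PF} and \ref{gap}, the spectral radii of $K^\circ_{z_c}$ and $K^\pm_{z_c}$ are smaller than $1$. This is an open condition for the operator norm. So for some $\eta_0>0$ the series $F$, $U_1$, $U_2$, $\mu_z(\cR-I)\Psi_z$ and $g_0$ converge at $(z,w)=((1+\eta_0)z_c,1+\eta_0)$. They have nonnegative coefficients. Hence $F$, $U_1$, $U_2$ and $G_0$ are holomorphic in the polydisc $|z|<(1+\eta_0)z_c$, $|w|<1+\eta_0$. Moreover $U_1U_2>0$ at $(z_c,1)$.

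For $z>0$, the relation $\lambda(z)\phi=K_z^\circ\phi+\phi(o)K_z(\cdot,o)$ and the inequality $r(K_z^\circ)<\lambda(z)$ give
\begin{equation}\label{Flambda}
F\big(z,1/\lambda(z)\big)=1 .
\end{equation}
In particular $F(z_c,1)=1$, so that
$$F(z,w)=\E\big[(z/z_c)^Tw^X\big]$$
for a pair of integer random variables $T\ge X\ge1$ with exponential moments. The loop of one step at $o$ shows that $(T,X)$ takes the value $(1,1)$. The loop whose successive local times are $2,2,1,\dots,1$ shows that it takes the value $(R+4,R+2)$. If $|z|\le z_c$, $|w|=1$ and $F(z,w)=1$, then $(z/z_c)^Tw^X=1$ almost surely, and these two values force
\begin{equation}\label{aper}
(z,w)=(z_c,1)\quad\text{or}\quad(z,w)=(-z_c,-1).
\end{equation}

\subsection{Multiplicative ergodicity}

By \eqref{aper}, there is $z_1\in(z_c,(1+\eta_0)z_c)$ such that $z_c$ is the only zero of $1-F(\cdot,1)$ in $\{|z|\le z_1\}$. This zero is simple. By Rouch\'e's theorem and the implicit function theorem, for $t$ in a small disc, $1-F(\cdot,e^t)$ has a single zero $z(t)$ in $\{|z|\le z_1\}$. It is simple, holomorphic in $t$ and close to $z_c$. Cauchy's formula on the circle $|z|=z_1$, applied to \eqref{G}, gives uniformly in $t$
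$$e^tZ_n(t)=\frac{2U_1U_2}{\partial_zF}\big(z(t),e^t\big)\,z(t)^{-n-2}+O(z_1^{-n}).$$
This is Definition \ref{defME} with $\rho(t)=1/z(t)$.

Set $f(t):=\log(\rho(t)/\rho(0))$. Differentiating twice the identity $\E[e^{tX-f(t)T}]=1$, we get
$$\theta=\frac{\E[X]}{\E[T]}\in(0,1),\qquad\sigma^2=\frac{\E[(X-\theta T)^2]}{\E[T]}>0,$$
because $X/T$ is at most $1$ and is not constant. By \eqref{Flambda} and the implicit function theorem, $\lambda$ is analytic near $z_c$ and $\lambda(z(t))=e^{-t}$ for small real $t$. Differentiating at $0$ gives \eqref{speed}.

\subsection{Limit theorems}

The remaining steps are standard (compare \cite{Hw}). For large $n$ and small $|t|$ we have
$$Z_n(t)/Z_n=\exp\big(nf(t)+a_n(t)\big),$$
where the functions $a_n$ are holomorphic, uniformly bounded and vanish at $0$. Assertion (i) follows from Markov's inequality with small real $t$.

For real $u$, let $\varphi_n(u):=e^{-iu\theta n}Z_n(iu)/Z_n$. There is $u_0>0$ such that
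\begin{equation}\label{char}
\big|\varphi_n(u)-e^{-n\sigma^2u^2/2}\big|\le C\big(|u|+n|u|^3\big)e^{-n\sigma^2u^2/4}\qquad(|u|\le u_0).
\end{equation}
Esseen's smoothing inequality \cite[XVI.3]{Fe} then gives (ii).

By \eqref{aper} and compactness, there is $z_2>z_c$ such that $1-F(z,e^{iu})$ does not vanish for $|z|\le z_2$ and $u_0\le|u|\le\pi/2$. By \eqref{G} and Cauchy's estimate, $\varphi_n(u)$ is exponentially small, uniformly in this range of $u$. Since $|S_n|\equiv n\pmod 2$, we have
$$\Q_n(|S_n|=b)=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-iu(b-\theta n)}\varphi_n(u)\,du\qquad(b\equiv n\!\!\pmod 2).$$
The integral of the right-hand side of \eqref{char} is $O(1/n)$, and (iii) follows. \qed

\section{Repulsion and attraction: proof of Theorem \ref{thBG}}\label{sec5}

\subsection{Limit theorems and analyticity}

The first assertion follows from Theorem \ref{thFR} and Example \ref{exBG}. Each term of the series $F$ is a positive multiple of $z^kw^{k'}e^{-\eps a-\gamma a'}$ with $a,a'\ge0$. The kernel $K_z^\circ$ is norm continuous in $(z,\eps,\gamma)$. So $F$ still converges when $z_c$ and $w=1$ are slightly increased and $\eps$ and $\gamma$ are slightly decreased. Thus $F$ is jointly holomorphic in $(z,w,\eps,\gamma)$ near the point considered. By the implicit function theorem $z(t)$ is jointly analytic in $(t,\eps,\gamma)$, and so $\theta$ and $\sigma^2$ are real-analytic.

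\subsection{The spectral radius near the collapse line}

Fix $\gamma>0$. Write $z=e^r/2$ and $\Lambda(r):=\log\lambda(e^r/2)$. With the notation \eqref{P},
$$K_z\big((i,l),(j,m)\big)=P(i,j)\,e^{rm-\eps m^2}\,e^{-\gamma(m-l)^2/2},\qquad m=i+j+1 .$$
Set $\chi:=\log(1/\eps)$, $\Theta:=\sum_{k\in\Z}e^{-\gamma k^2/2}$, $\kappa_0:=\frac12(1+e^{-\gamma/2})<1$, and
$$m_*:=\frac r{2\eps},\qquad g(r):=\frac{r^2}{4\eps}-\frac12\log(2\pi m_*)+\log\Theta .$$

\begin{lem}\label{crit}
As $\eps\downarrow0$, uniformly in $r\in I_\eps:=[\frac12\sqrt{\eps\chi},2\sqrt{\eps\chi}]$,
$$g(r)-o(1)\le\Lambda(r)\le\max\big(\log\kappa_0,\,g(r)\big)+o(1).$$
\end{lem}

\begin{proof}
On $I_\eps$ we have $\eps m_*^2=r^2/(4\eps)\in[\chi/16,\chi]$. We also have $P(i,j)\le p(m)$, where
$$p(m):=2^{-m}\max_k\binom{m-1}k\le\frac12,\qquad p(m)\sim(2\pi m)^{-1/2}\ \text{ as }m\to\infty .$$

\emph{Upper bound.} We bound the row sums of $K_z$. Let $m_1:=m_*/\chi^2$, which is at least $\eps^{-1/3}$ for small $\eps$. For $m\le m_1$ we have $e^{rm}=1+o(1)$. For $m>m_1$,
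\begin{equation}\label{fm}
\Theta\,p(m)\,e^{rm-\eps m^2}=(1+o(1))\,e^{g(r)}\sqrt{\frac{m_*}m}\;e^{-\eps(m-m_*)^2}\le e^{g(r)+o(1)} .
\end{equation}
Indeed, $\sqrt{m_*/m}\le1+o(1)$ if $m\ge(1-\chi^{-1/4})m_*$. Otherwise $\sqrt{m_*/m}\,e^{-\eps(m-m_*)^2}\le\chi e^{-\sqrt\chi/16}$.

Consider a row with $l\le m_1/2$. Since $P(i,\cdot)$ is a probability with atoms at most $1/2$, the terms $m\le m_1$ contribute at most $\kappa_0+o(1)$. The other terms contribute at most $e^\chi\sum_{k\ge m_1/2}e^{-\gamma k^2/2}=o(1)$.

Consider a row with $l>m_1/2$. The terms $m\le m_1/4$ contribute $o(1)$ because of the Gaussian factor. The terms $m_1/4<m\le m_1$ contribute $o(1)$ because $p(m)=o(1)$. By \eqref{fm}, the remaining terms contribute at most $e^{g(r)+o(1)}$. This proves the upper bound.

\emph{Lower bound.} Fix $k\ge1$ and let $J:=\lfloor m_*/2\rfloor+\{1,\dots,k\}$. By Stirling's formula, uniformly in $i,j\in J$,
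$$P(i,j)\,e^{rm-\eps m^2}=(1+o(1))\,e^{g(r)}/\Theta .$$
In the iterates of $K_z$, keep only the sequences with all $d_x\in J$. Since $m(x)-m(x-1)=d_x-d_{x-2}$, the sum of the Gaussian factors splits into a sum over even sites and a sum over odd sites. Each is governed by the symmetric matrix $(e^{-\gamma(i-j)^2/2})_{i,j\in J}$. If $\Theta_k$ is its largest eigenvalue, we get $\Lambda(r)\ge g(r)+\log(\Theta_k/\Theta)-o(1)$. Testing the matrix on a constant vector shows that $\Theta_k\to\Theta$ as $k\to\infty$.
\end{proof}

\subsection{Asymptotics of the speed}

Uniformly in $s\in[\frac12,2]$ we have
$$g(s\sqrt{\eps\chi})=\tfrac14(s^2-1)\chi+O(\log\chi),$$
and $g'(r)=m_*(1+O(1/\chi))$ on $I_\eps$. Fix $a\in(0,-\log\kappa_0)$ and define $r_\pm\in I_\eps$ by $g(r_\pm)=\pm a$. Then $r_\pm\sim\sqrt{\eps\chi}$, and $g'\sim\frac12\sqrt{\chi/\eps}$ uniformly on $[r_-,r_+]$. By Lemma \ref{crit}, $\Lambda=g+o(1)$ on this interval.

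Hence the zero $r_c=\log(2z_c)$ of $\Lambda$ lies in $[r_-,r_+]$, and $g(r_c)=o(1)$. It follows that $r_\pm-r_c\sim\pm2a\sqrt{\eps/\chi}$. By \eqref{speed} and convexity,
$$\frac{\Lambda(r_-)}{r_--r_c}\le\Lambda'(r_c)=\frac1\theta\le\frac{\Lambda(r_+)}{r_+-r_c} .$$
Both bounds are equivalent to $\frac12\sqrt{\chi/\eps}$. Finally $\lim_n\frac1n\log Z_n=\log2-r_c$ and $r_c\sim\sqrt{\eps\chi}$. \qed

\section{Pair potentials of infinite range: proof of Theorem \ref{thLR}}\label{sec6}

We assume Hypothesis \ref{hypLR}. We write $H(m)=\langle m,V*m\rangle$, and we use the bounds $|\langle m',V*m\rangle|\le v\|m'\|\,\|m\|$ and
\begin{equation}\label{diff}
|H(m)-H(m')|\le2\langle m-m',|V|*m\rangle\qquad(0\le m'\le m).
\end{equation}
The \emph{weight} of a configuration is $W(b,d):=e^{-H(m)}\prod_xc_x$, and its \emph{length} is $|m|-1$. The straight path gives $Z_n\ge e^{-v(n+1)}$. By superstability there is therefore $M$ such that
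\begin{equation}\label{apriori}
\Q_n\big(\|\ell_n\|^2>Mn\big)\le e^{-n}\qquad(n\ge1).
\end{equation}

\subsection{Proof of Assertion (i)}

If $\|\ell_n\|^2\le Mn$, then $D_n+1\ge n/M$ by the Cauchy--Schwarz inequality. So the second estimate follows from the first one.

The map $\omega\mapsto(S_n-S_{n-k})_k$ preserves the energy and the endpoint, and it exchanges the two overhangs. It is thus enough to bound the right overhang of paths with $S_n\ge0$. Fix $\delta>0$ and integers $0\le b<y\le n$ with $y-b\ge\delta n$. Let $\cA$ be the set of $d$ such that $(b,d)$ has positive weight, length $n$, rightmost visited site $y$, and $\|m\|^2\le Mn$. We must show that, for large $n$,
\begin{equation}\label{goal}
\sum_{d\in\cA}W(b,d)\le e^{-cn}Z_n ,
\end{equation}
with $c>0$ independent of $b$ and $y$. The estimates below are uniform in $b$ and $y$.

\emph{Step 1: unfolding.} Let $d\in\cA$. Then $d_x\ge1$ for $b\le x<y$ and $d_x=0$ for $x\ge y$. For $\iota\in\{0,1\}$ define
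$$d^\iota_x:=d_x-\one_{\{b\le x<y,\ x\equiv\iota\ (\mathrm{mod}\ 2)\}},$$
and let $m^\iota$ and $c^\iota_x$ be associated with the configuration $(y,d^\iota)$. We have $m^\iota=m$, except that $m^\iota(b)$ may be $m(b)-1$ and $m^\iota(y)$ may be $m(y)+1$. Hence the length of $(y,d^\iota)$ is at most $n+1$ and at least $n-1$, and $|H(m^\iota)-H(m)|=O(\sqrt n)$.

By \eqref{gm},
$$\prod_{b<x<y}c_x=\sqrt{\frac{d_b}{d_{y-1}}}\prod_{b<x<y}\sqrt{c_x^0c_x^1} .$$
Moreover $c_b\le n\,c_b^\iota$, and $c_x=c_x^\iota$ for $x<b$ and for $x\ge y$. Therefore
$$W(b,d)\le e^{O(\sqrt n)}\sqrt{W(y,d^0)W(y,d^1)}\le e^{O(\sqrt n)}\big(W(y,d^0)+W(y,d^1)\big).$$
The maps $d\mapsto d^\iota$ are injective. So it suffices to prove \eqref{goal} for the sum of $W(y,d')$ over $d'\in\cA':=\{d^\iota:d\in\cA\}$, with $\iota$ fixed.

\emph{Step 2: gain of entropy.} Let $J:=\{b\le x<y:x\not\equiv\iota\ (\mathrm{mod}\ 2)\}$, so that $\#J\ge\delta n/3$ for large $n$. Every $d'\in\cA'$ satisfies $d'_x\ge1$ on $J$. We show that this constraint has an exponential cost.

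Let $m'$ be the local times of $(y,d')$ and let $h:=m'+|V|*m'$. Then $|h|\le2(1+v)n$. Call $x\in J$ \emph{good} if $h(x)+h(x+1)\le M_1:=12(1+v)/\delta$. The pairs $\{x,x+1\}$, $x\in J$, are disjoint, so there are at least $\delta n/6$ good points.

For a nonempty set $B$ of good points, let $d^B$ be obtained from $d'$ by setting $d^B_x=0$ for $x\in B$. The length of $(y,d^B)$ lies between $n-3M_1\#B$ and $n-1$. We bring it back to $n$ by moving the endpoint from $y$ to some $y^B>y$. This adds at most $3M_1\#B$ sites, each with local time $1$ and factor $c_x=1$.

In this operation the product of the $c_x$ is divided by at most $2^{M_1\#B}$. By \eqref{diff}, the removal increases the energy by at most $2M_1^2\#B$. The added sites have energy at most $3vM_1\#B$. Their interaction with the other sites is at most
$$2\sum_{k\ge0}m'(y-k)\sum_{j>k}|V(j)|\le2v(\sqrt n+1)^{1/2}\|m'\|+2(n+2)\sum_{j>\sqrt n}|V(j)|=o(n).$$
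Hence there is $C_1$, depending only on $\delta$ and $V$, such that
$$W(y,d')\le e^{C_1\#B+o(n)}\,W(y^B,d^B).$$

The sequence $d^B$ determines $B$, which is the set of its zeros in $J$. It then determines $d'$ up to at most $M_1^{\#B}$ choices. With $p:=e^{-C_1}/M_1$, we obtain
\begin{align*}
\big((1+p)^{\delta n/6}-1\big)\sum_{d'\in\cA'}W(y,d')&\le\sum_{d'\in\cA'}\sum_{B\ne\emptyset}p^{\#B}\,W(y,d')\\
&\le e^{o(n)}\sum_{d'\in\cA'}\sum_{B\neq\emptyset}M_1^{-\#B}\,W(y^B,d^B)\le e^{o(n)}Z_n .
\end{align*}
This proves \eqref{goal}. \qed

\subsection{A weak form of multiplicative ergodicity}

We now assume that $\sum_x|x|\,|V(x)|<\infty$. A \emph{bridge with $L$ sites} is a path, of any length, which goes from the left end to the right end of an interval $I$ of $L$ sites and stays in $I$. Bridges are considered up to translation. For a bridge with local times $m$, set
$$\widehat H(m):=H(m)+\sum_{x\in I,\ y\notin I}|V(x-y)|\,m(x)^2,\qquad Y_L(u):=\sum_{\text{bridges with $L$ sites}}e^{u|m|-\widehat H(m)} .$$
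Two bridges can be concatenated by inserting one step to the right. Since $2m(x)m(y)\le m(x)^2+m(y)^2$, the function $\widehat H$ is subadditive under concatenation. Thus $Y_{L+L'}\ge Y_LY_{L'}$.

The straight bridge gives $Y_L(u)\ge e^{(u-2v)L}$. A bridge satisfies $\prod_xc_x\le2^{|m|}$, and $m$ determines $d$. Hence
\begin{equation}\label{crude}
\sum_{\text{bridges with $L$ sites}}e^{u|m|-c_0\|m\|^2/2}\le\Big(\sum_{k\ge1}2^ke^{uk-c_0k^2/2}\Big)^L .
\end{equation}
It follows that
$$\Lambda(u):=\lim_L\frac1L\log Y_L(u)=\sup_L\frac1L\log Y_L(u)$$
is finite. The function $\Lambda$ is convex and $\Lambda(u)-u$ is non-decreasing, so $\Lambda$ has a unique zero $u_c$. Let $U:=[u_c-1,u_c+1]$.

\begin{lem}\label{cut}
For every $M>0$ there is $C$ with the following property. Let $L\ge1$ and $\delta\in(0,1)$. If $n$ is large enough, then for all $b\ge2L$ and $u\in U$,
$$\sum e^{u(n+1)-H(\ell_n)}\le e^{C(1/L+\sqrt\delta)n}\,Y_L(u)^{b/L},$$
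where the sum is over the $\omega\in\Omega_n$ with $S_n=b$, $D_n\le b+\delta n$ and $\|\ell_n\|^2\le Mn$.
\end{lem}

\begin{proof}
Below, $C$ depends only on $V$ and $M$. Let $(b,d)$ be the configuration of such a path. Set $h:=m+|V|*m$ and
$$\Gamma(x):=\sum_{y\le x<y'}|V(y'-y)|\big(m(y)^2+m(y')^2\big)+m(x)h(x)+m(x+1)h(x+1).$$
The moment condition gives $\sum_x\Gamma(x)\le Cn$. So there is a residue $\iota$ modulo $L$ such that the set $\cX:=\{0\le x<b:x\equiv\iota\}$ satisfies
$$\Sigma:=\sum_{x\in\cX}\Gamma(x)\le Cn/L .$$
The edges $(x,x+1)$, $x\in\cX$, delimit $N$ blocks of $L$ sites, with $|N-b/L|\le2$. Replacing $d_x$ by $0$ for $x\in\cX$, we get on each block the configuration of a bridge. Let $m_1,\dots,m_N$ be the local times of these bridges, and let $m_0$ be the restriction of $m$ to the sites outside the blocks.

By \eqref{diff}, $H(m)\ge H(m_0+\dots+m_N)-2\Sigma$. The interaction between different pieces $m_k$ is at most $\Sigma$ in absolute value. We also have $\sum_{k\ge1}(\widehat H(m_k)-H(m_k))\le\Sigma$ and $H(m_0)\ge0$. Thus
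$$H(m)\ge\sum_{k=1}^N\widehat H(m_k)-4\Sigma .$$

At most $\delta n+2L+1$ visited sites lie outside the blocks. So for large $n$ the Cauchy--Schwarz inequality gives $|m_0|\le k_0:=\lfloor C\sqrt\delta\,n\rfloor$. The local times at the sites adjacent to the cut edges add up to at most $\Sigma$. Therefore
$$0\le n+1-\sum_{k\ge1}|m_k|\le k_0+\Sigma,$$
and $\prod_xc_x$ is at most $2^{k_0+\Sigma}$ times the product of the multiplicities of the $N$ bridge configurations.

It remains to count the $d$ which give the same $\iota$ and the same bridge configurations. The $N+1$ numbers $d_x$, $x\in\cX$, have sum at most $Cn/L$, which leaves $e^{Cn/L}$ choices. The function $m_0$ is described by two compositions of integers at most $k_0$, which leaves at most $4^{k_0}$ choices. It determines $d$ outside the blocks through \eqref{mc}. Summing over the bridges and over $\iota$, we bound the sum in the lemma by $L\,e^{C(1/L+\sqrt\delta)n}\max_NY_L(u)^N$. For large $n$, the factors $L$ and $Y_L(u)^{N-b/L}$ are absorbed in the exponential.
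\end{proof}

\begin{pro}\label{weakME}
There is $c>0$ such that, for all $L\ge1$ and $u\in U$,
$$c\,e^{L\Lambda(u)}\le Y_L(u)\le e^{L\Lambda(u)} .$$
\end{pro}

\begin{proof}
The upper bound follows from the definition of $\Lambda$. By \eqref{crude} and superstability, there is $M_0$ such that the bridges with $\|m\|^2\le M_0N$ carry at least half of $Y_N(u)$, for all $N\ge1$ and $u\in U$. Their length $n$ satisfies $N\le n+1\le\sqrt{M_0}\,N$. We apply Lemma \ref{cut} to each such $n$, with $M=2M_0$ and $b=N-1$. Letting $N\to\infty$ and then $\delta\to0$, we obtain $\Lambda(u)\le C/L+L^{-1}\log Y_L(u)$.
\end{proof}

\subsection{Proof of Assertion (ii)}

We first show that $\Lambda$ is differentiable at $u_c$. We use the classical argument that, in dimension one, the entropy of an interface exceeds its energy (see \cite{SS}).

Let $1\le a_-\le a_+$ be the one-sided derivatives of $\Lambda$ at $u_c$. Let $\pi_L$ be the image under $|m|/L$ of the measure with weights $e^{u_c|m|-\widehat H(m)}$ on bridges with $L$ sites. Its mass is at most $1$, and $\int e^{tx}\,d\pi_L(x)=Y_L(u_c+t/L)$. By Proposition \ref{weakME}, the family $(\pi_L)$ is tight, and each limit point $\pi$ satisfies
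$$c\,e^{ta_\pm}\le\int e^{tx}\,d\pi(x)\le e^{ta_\pm}\qquad(\pm t>0).$$
Letting $t\to\pm\infty$, we see that $\pi$ is carried by $[a_-,a_+]$ and that $\pi(\{a_\pm\})\ge c$. Hence
\begin{equation}\label{atoms}
\liminf_L\pi_L\big((a_\pm-\eta,a_\pm+\eta)\big)\ge c\qquad\text{for every }\eta>0 .
\end{equation}
Let $1\le j<k$. Concatenate a bridge with $jL$ sites and a bridge with $(k-j)L$ sites. By \eqref{atoms} and the subadditivity of $\widehat H$, the measure $\pi_{kL}$ gives asymptotically a mass at least $c^2$ to every neighbourhood of $(ja_-+(k-j)a_+)/k$. If $a_-<a_+$, these $k-1$ points are distinct, so $(k-1)c^2\le1$ for all $k$, which is absurd. We can therefore set $\theta:=1/\Lambda'(u_c)\in(0,1]$.

Next we bound $Z_n$ from below. Let $\eta>0$ be small and let $L:=\lfloor\theta(1-2\eta)n\rfloor$. By \eqref{atoms}, for large $n$, the bridges with $L$ sites and $(1-4\eta)n\le|m|\le n$ have total weight at least $c/2$. Concatenate each of them with the straight bridge with $n+1-|m|$ sites. This gives distinct elements of $\Omega_n$. Since $H\le\widehat H$, we get $Z_n\ge\frac c2e^{-u_cn-O(\eta)n}$. As $\eta$ is arbitrary,
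\begin{equation}\label{low}
Z_n\ge e^{-u_cn-o(n)} .
\end{equation}

Finally fix $\eta>0$. Choose $t\in(0,1)$ such that $|\Lambda(u_c\pm t)\mp t/\theta|\le t\eta/(2\theta)$. If $0\le b\le n$ and $|b-\theta n|\ge\eta n$, then one of the two values $u=u_c\pm t$ satisfies
$$-un+b\Lambda(u)\le-u_cn-\frac{t\eta}{2\theta}\,n .$$
Take $M$ as in \eqref{apriori}. Choose $L$ and $\delta$ such that $C(1/L+\sqrt\delta)\le t\eta/(4\theta)$ in Lemma \ref{cut}. This lemma, the bound $Y_L\le e^{L\Lambda}$ and \eqref{low} give, for such $b\ge2L$,
$$\Q_n\big(S_n=b,\ D_n\le b+\delta n,\ \|\ell_n\|^2\le Mn\big)\le e^{-t\eta n/(4\theta)+o(n)} .$$
We sum over $b$ and use the symmetry of the model. The remaining events have exponentially small probability by \eqref{apriori} and Assertion (i). \qed

\section{A counter-example}\label{sec7}

The strict inequality in Proposition \ref{gap} comes from the term $a_0$, which is positive because $\Phi$ is finite. This assumption cannot be dropped. Take $R=2$. Let $\Phi(l_0,l_1,l_2)=0$ if $l_1=0$, or if $l_1=1$ and $l_0l_2=0$, or if $l_1=2$ and $l_0l_2>0$. Let $\Phi=+\infty$ otherwise. Then $\Q_n$ is the uniform law on the paths which visit the two extreme sites of their range once and all its other sites twice. This requires $n=2D_n-1$.

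\begin{pro}
For this energy, as $n\to\infty$ along odd integers, $|S_n|/n$ converges in law to the distribution with density $8(\frac12-x)$ on $[0,\frac12]$.
\end{pro}

\begin{proof}
Let $D:=(n+1)/2$. The endpoint $b$ is odd, and we may assume that $1\le b\le D$. The left overhang has some length $a\in\{0,\dots,D-b\}$. Given $a$ and $b$, the constraint and \eqref{mc} force $d_x=1$ on the edges of both overhangs and $(d_0,\dots,d_{b-1})=(0,1,0,\dots,1,0)$. This configuration does satisfy the constraint, and all its factors $c_x$ are equal to $1$. By Proposition \ref{count}, $\Q_n(|S_n|=b)$ is proportional to $D-b+1$, and the result follows.
\end{proof}

\end{document}
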